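\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\gnp}{G_{n,p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[The Hamiltonicity game on randomly perturbed graphs]{Sharp thresholds for the Hamiltonicity game on randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $(1:b)$ Maker-Breaker Hamiltonicity game, Maker and Breaker claim $1$ and $b$ edges of a graph per round, and Maker tries to occupy a Hamilton cycle. We study this game on the union of $\gnp$ and an $n$-vertex graph of minimum degree at least $d$. For $d=\alpha n$ with $\alpha$ fixed, Clemens, Hamann, Mogge, and Parczyk proved that Maker wins if $b\le c(\alpha)n/\ln n$ and $p\ge C(\alpha)b/n$. We determine the threshold bias for all $1\le d<n/2$ and $p=\omega(n^{-2})$ up to an absolute constant factor. We determine it asymptotically whenever $d=o(n)$, $d=n/2-o(n)$, or $p=\omega(1/\ln n)$. In particular, any $c(\alpha)<\alpha$ is admissible, which is best possible, and we find the asymptotics of the optimal $C(\alpha)$ both as $\alpha\to0$ and as $\alpha\to1/2$.
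\end{abstract}

\maketitle

\section{Introduction}

One way to measure how robustly a graph contains a structure is to ask whether a player can build it against an opponent who keeps removing edges. This paper treats that question for Hamilton cycles in randomly perturbed graphs. We begin with what is known about the existence of such cycles and then turn to games.

\subsection{Randomly perturbed graphs}
Let $G_d$ denote an arbitrary $n$-vertex graph of minimum degree at least $d$, and let $\gnp$ be the binomial random graph on the same vertex set. For $d\ge n/2$ the graph $G_d$ is Hamiltonian by Dirac's theorem. For $d=\alpha n$, Bohman, Frieze, and Martin~\cite{BFM} showed that $G_d\cup\gnp$ is Hamiltonian asymptotically almost surely (a.a.s.) once $p\ge C(\alpha)/n$.

Sharp results are known at both ends of the range of $d$. For $d=o(n)$, Ma and Yan~\cite{MY} proved that $np\ge(1+\eps)\ln(n/d)$ suffices, improving the constant $6$ of~\cite{HMMMP}. For $d=(n-t)/2$ with $t\to\infty$ and $t=o(n)$, Espuny D\'iaz and Razafindravola~\cite{ER} located the sharp threshold at $p=8t/n^2$. In both cases $K_{d,n-d}$ is extremal.

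\subsection{Maker-Breaker games}
In each round of the $(1:b)$ \emph{Hamiltonicity game} on a graph, Breaker claims $b$ free edges and then Maker claims one. Maker wins if her edges eventually contain a Hamilton cycle. The value of $b$ at which the winner changes is the \emph{threshold bias}; see~\cite{HKSS} for background.

On $K_n$ the threshold bias is $(1+o(1))n/\ln n$. The upper bound is due to Chv\'atal and Erd\H{o}s~\cite{CE}, and the lower bound to Krivelevich~\cite{Kri}, who built on work of Gebauer and Szab\'o~\cite{GS}. On $\gnp$ with $np=\omega(\ln n)$ it is a.a.s.\ $(1+o(1))np/\ln n$~\cite{FGKN}, and on graphs of minimum degree at least $n/2$ it has order $n/\ln n$~\cite{KLS}. For randomly perturbed graphs, Clemens, Hamann, Mogge, and Parczyk proved the following.

\begin{thm}[Theorem 1.2 in~\cite{CHMP}]\label{thm:old}
For each fixed $\alpha>0$ there are $c,C>0$ such that, if $d\ge\alpha n$, $b\le cn/\ln n$ and $p\ge Cb/n$, then a.a.s.\ Maker wins the $(1:b)$ Hamiltonicity game on $G_d\cup\gnp$.
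\end{thm}

For $\alpha<1/2$ both bounds are tight up to factors depending on $\alpha$. The constant $C$ obtained in~\cite{CHMP} is polynomial in $1/\alpha$, and it does not tend to $0$ as $\alpha\to1/2$.

\subsection{Our results}
Our first theorem has no density assumption, and both of its leading constants are optimal. Here and below, $d,b\ge1$ are integers, and $d$, $b$, $p$ may depend on $n$ arbitrarily.

\begin{thm}[Arbitrary minimum degree]\label{thm:main}
For every $\eps\in(0,1)$ there is $C>0$ such that the following holds. If
\[
b\le(1-\eps)\frac{d+(n-d)p}{\ln n}
\qquad\text{and}\qquad
p\ge\Big((1+\eps)\ln\frac nd+C\Big)\frac bn,
\]
then a.a.s.\ Maker wins the $(1:b)$ Hamiltonicity game on $G_d\cup\gnp$.
\end{thm}

Thus Theorem~\ref{thm:old} holds with $c=(1-\eps)\alpha$ and $C=(1+\eps)\ln(1/\alpha)+O_\eps(1)$. The case $b=1$ strengthens the theorem of Ma and Yan: for $d=o(n)$, Maker wins the unbiased game at asymptotically the same probability that is needed to guarantee one Hamilton cycle.

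Close to Dirac's bound far fewer random edges are needed, and we again obtain both optimal constants.

\begin{thm}[Minimum degree close to $n/2$]\label{thm:dirac}
For every $\eps\in(0,1)$ there is $\eta>0$ such that the following holds. Let $t=n-2d$ satisfy $1\le t\le\eta n$, and let $n^2p\to\infty$. If
\[
b\le(1-\eps)\frac{n}{2\ln n}
\qquad\text{and}\qquad
p\ge(1+\eps)\frac{8t(b+1)}{n^2},
\]
then a.a.s.\ Maker wins the $(1:b)$ Hamiltonicity game on $G_d\cup\gnp$.
\end{thm}

The next theorem provides the matching bounds. Its last part is a precise form of a counting argument from~\cite{CHMP}.

\begin{thm}[Breaker's side]\label{thm:breaker}
For every $\eps\in(0,1)$ there is $\alpha_0>0$ such that, for $d<n/2$, Breaker a.a.s.\ wins the $(1:b)$ Hamiltonicity game on $K_{d,n-d}\cup\gnp$ in each of the following cases:
\begin{enumerate}
\item[(i)] $d+(n-d)p\le(1-\eps)b\ln n$;
\item[(ii)] $d\le\alpha_0n$ and $np\le(1-\eps)b\ln(n/d)$;
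\item[(iii)] $n^2p\to\infty$ and $(n-d)^2p\le2(1-\eps)(n-2d)(b+1)$.
\end{enumerate}
\end{thm}

To summarise, set
\[
b_1=\frac{d+(n-d)p}{\ln n},\qquad b_2=\frac{np}{\ln(n/2d)},\qquad b^*=\min\{b_1,b_2\}.
\]
In the corollary, \emph{Maker wins} means that she a.a.s.\ wins on $G_d\cup\gnp$ for every choice of $G_d$. \emph{Breaker wins} means that he a.a.s.\ wins when $G_d=K_{d,n-d}$.

\begin{cor}\label{cor:all}
There is an absolute constant $c>0$ such that the following holds for $1\le d<n/2$, $n^2p\to\infty$ and every fixed $\eps\in(0,1)$.
\begin{enumerate}
\item[(a)] Maker wins if $b\le cb^*$, and Breaker wins if $b\ge b^*/c$.
\item[(b)] Let $d=o(n)$ or $p=\omega(1/\ln n)$. Then Maker wins if $b\le(1-\eps)b^*$, and Breaker wins if $b\ge(1+\eps)b^*$.
\item[(c)] Let $d=n/2-o(n)$. Then Maker wins if $b+1\le(1-\eps)\min\{b_1,b_2/8\}$, and Breaker wins if $b+1\ge(1+\eps)\min\{b_1,b_2/8\}$.
\end{enumerate}
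\end{cor}

We do not determine the exact optimal $C(\alpha)$ for a fixed $\alpha\in(0,1/2)$; see Section~\ref{sec:conc}.

As in~\cite{Kri,CHMP}, Maker builds an expander by choosing a few random edges at every vertex. The difference lies in how she selects the next vertex. In place of the danger function of~\cite{GS}, she picks a random edge of Breaker's last move and responds at one of its ends. A similar rule appears in the zeroing games of Dietz and Raman~\cite{DR}. It gives a tail bound for every set of edges at every vertex, so one strategy protects the random and the deterministic edges together. Maker therefore does not have to divide her moves between two boards.

\subsection*{Organization of the paper}
Section~\ref{sec:prel} collects our tools. Theorems~\ref{thm:main} and~\ref{thm:dirac} are proved in Sections~\ref{sec:main} and~\ref{sec:dirac}. Section~\ref{sec:breaker} contains the proofs of Theorem~\ref{thm:breaker} and Corollary~\ref{cor:all}, and Section~\ref{sec:conc} some remarks.

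\subsection*{Notation}
The vertex set is $V$, and $n=|V|$ is always large. We write $N_G(X)$ for the external neighbourhood of $X$ and $d_G(v,X)$ for the number of neighbours of $v$ in $X$. The number of edges inside $X$ is $e_G(X)$, and $e_G(X,Y)$ counts the pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. We put $0^0=1$ and $y_+=\max\{y,0\}$. For constants, $\sigma\ll\mu$ means that $\sigma$ is sufficiently small in terms of $\mu$. An \emph{arc} from $v$ to $w$ is an edge $vw$ that Maker has selected on behalf of $v$, and $w$ is its \emph{head}.

\section{Preliminaries}\label{sec:prel}

\subsection{Probabilistic tools}
We use the inequalities of Markov, Chebyshev, Chernoff and Efron--Stein in their standard forms (see~\cite{BLM}).

\begin{lemma}\label{lem:weights}
Let $R\sim G_{m,p}$, $x\in[0,1]$ and $q=1-(1-x)p>0$. Then $Z=\sum_vx^{d_R(v)}$ satisfies
\[
\Exp Z=mq^{m-1}\qquad\text{and}\qquad\Var Z\le\Exp Z+(\Exp Z)^2p(1-x)^2q^{-2}.
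\]
\end{lemma}

\begin{proof}
Each summand lies in $[0,1]$ and has mean $q^{m-1}$. Two distinct summands have covariance $q^{2(m-2)}p(1-p)(1-x)^2$.
\end{proof}

\begin{lemma}\label{lem:excess}
Let $\eta>0$ be fixed and $n^2p\to\infty$. Then $R\sim\gnp$ a.a.s.\ satisfies $\sum_{v\in Q}(d_R(v)-1)_+\le3\sqrt\eta\,n^2p$ for all $Q\subseteq V$ with $|Q|\le6\eta n$.
\end{lemma}

\begin{proof}
Let $Y$ be the maximum of these sums. By the Cauchy--Schwarz inequality, $Y^2\le6\eta n\sum_vd_R(v)(d_R(v)-1)$, so $\Exp Y\le\sqrt{6\eta}\,n^2p$. One edge changes $Y$ by at most $2$, so $\Var Y\le2n^2p$ by the Efron--Stein inequality. Now apply Chebyshev's inequality.
\end{proof}

Call a non-empty vertex set $Y$ \emph{crowded} if it spans at least $2|Y|$ edges. To exclude small crowded sets we use that, for fixed $a\ge1$,
\begin{equation}\label{eq:crowded}
\sum_{1\le y\le n/(3a^2)}\binom ny\binom{\binom y2}{2y}\Big(\frac an\Big)^{2y}
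\le\sum_{1\le y\le n/(3a^2)}\Big(\frac{e^3a^2y}{16n}\Big)^y=o(1).
\end{equation}

\subsection{Hamiltonicity tools}
The first tool is due to Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov.

\begin{thm}[\cite{DMMPS}]\label{thm:expander}
There is an integer $C_0\ge2$ such that a graph $M$ on $n\ge3$ vertices is Hamiltonian provided that $|N_M(X)|\ge C_0|X|$ whenever $|X|<n/(2C_0)$, and that $M$ has an edge between any two disjoint sets of size at least $n/(2C_0)$.
\end{thm}

The \emph{rotation} of a sequence $(x_1,\dots,x_r)$ of distinct vertices \emph{along} $x_1x_{i+1}$ is $(x_i,\dots,x_1,x_{i+1},\dots,x_r)$, and $x_{i+1}$ is its \emph{pivot}. We need a version of P\'osa's lemma~\cite{Posa} in which a matching $F$ is protected. Given a path $P$, a \emph{$P$-path} is a path with vertex set $V(P)$ that contains all edges of $F\cap P$.

\begin{lemma}\label{lem:posa}
Let a graph $J$ contain a matching $F$ and a path $P$. Suppose that $|N_J(X)\setminus V(F)|\ge2|X|$ whenever $|X|\le\rho n$, and that no end of a $P$-path in $J$ has a neighbour outside $V(P)\cup V(F)$. If $v$ is an end of a $P$-path in $J$, then $J$ contains $P$-paths from more than $\rho n$ vertices to $v$.
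\end{lemma}

\begin{proof}
Fix a $P$-path $Q$ with last vertex $v$. Let $X$ be the set of first vertices of the paths obtained from $Q$ by repeated rotations along edges of $J$ with pivots outside $V(F)$. All these paths are $P$-paths, and every edge deleted in such a rotation has an end in $X$.

Let $y\in N_J(X)\setminus V(F)$, so that $y\in V(P)$. Suppose that no neighbour of $y$ on $Q$ lies in $X$. Then the edges of $Q$ at $y$ are never deleted, so a rotation with pivot $y$ puts such a neighbour into $X$, a contradiction. As $X$ contains an end of $Q$, we get $|N_J(X)\setminus V(F)|<2|X|$. Hence $|X|>\rho n$.
\end{proof}

\subsection{Positional games tools}
Extra edges never harm a player, so our strategies may skip claims. To prove that Maker wins, it suffices to give a randomised strategy that wins with positive probability against every fixed strategy of Breaker, because the game is determined (see~\cite{BL,HKSS}).

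\begin{thm}[Beck~\cite{Beck}]\label{thm:beck}
If a family $\mathcal F$ of sets of free edges satisfies $\sum_{E\in\mathcal F}2^{1-|E|/b}<1$, then Maker can claim an edge of every $E\in\mathcal F$ in the $(1:b)$ game.
\end{thm}

The next lemma is the basis for the analysis of Maker's random responses.

\begin{lemma}\label{lem:marks}
Let $\gamma\in(0,1)$, $\kappa\in(0,1]$ and $K,b\ge1$. Consider a random process with boundedly many rounds. In each round, every vertex $v$ first receives an integer number $s(v)\ge0$ of \emph{marks}, which may depend on the past. Then at most one vertex is \emph{called}, and $v$ is called with conditional probability at least $\kappa s(v)/b$. Say that $v$ is \emph{$y$-neglected} if, at the end of some round, it has at least $y$ marks in total and has been called fewer than $K$ times. Then for every vertex set $S$,
\[
\Prob(\text{all $v\in S$ are $y$-neglected})\le\big(\gamma^{-K}\vartheta^{y}\big)^{|S|},
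\qquad\text{where }\vartheta=1-\frac{(1-\gamma)\kappa}{b}.
\]
\end{lemma}

\begin{proof}
Give a vertex with $i$ calls and $m$ marks the weight $\gamma^i\vartheta^{-m}$, and freeze this weight at the end of the first round in which $m\ge y$. Suppose that the unfrozen vertices of $S$ receive $s$ marks altogether in some round. Then the product of the weights in $S$ is multiplied by a factor whose conditional expectation is at most
\[
\big(1-(1-\gamma)\kappa s/b\big)\vartheta^{-s}\le1,
\]
by Bernoulli's inequality. So the product is a non-negative supermartingale that starts at $1$. A $y$-neglected vertex has final weight at least $\gamma^K\vartheta^{-y}$, and Markov's inequality finishes the proof.
\end{proof}

Our last tool lets Maker hit dense edge sets that depend on a path in her final graph. It adapts to games a union bound over sparse subgraphs that is familiar from resilience problems~\cite{LS,Mon}.

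\begin{lemma}\label{lem:batches}
For every $\xi>0$ there is an integer $T$ with the following property. Let a $(1:b)$ game with $b\le n/\ln n$ be played on a supergraph of $G$, and suppose that at most $25n$ rounds are over. Fix a graph $M_0$ on $V$ with at most $25n$ edges. Maker now plays four batches of $Tn$ rounds. In each round she draws a uniformly random pair of vertices. If it is an edge of $G$ that Breaker does not own, she \emph{accepts} it and claims it if it is free. Let $\Gamma_j$ be the set of edges accepted in batch $j$.

For each path $P$ in $K_n$ with at least one edge and each $j\in[4]$, let $\E_j(P)$ be a family of at most $8^n$ subsets of $E(G)$, determined by $P$ and the play before batch $j$. Then a.a.s., for all $P\subseteq M_0\cup\Gamma_1\cup\dots\cup\Gamma_4$ and all $j$, the set $\Gamma_j$ meets every member of $\E_j(P)$ of size at least $\xi n^2$.
\end{lemma}

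\begin{proof}
Such a path is specified by a subset of $E(M_0)$, a set $I$ of at most $n$ rounds, and the pairs drawn in these rounds. Fix these data, the index $j$, and the index of a member of $\E_j(P)$. Breaker owns $o(n^2)$ edges throughout. So if this member has size at least $\xi n^2$, each round of batch $j$ accepts one of its edges with conditional probability at least $\xi$. The probability that the prescribed pairs are drawn, while the member is this large and is missed, is therefore at most $\binom n2^{-|I|}(1-\xi)^{(T-1)n}$. Summing over all choices gives at most
\[
4\cdot8^n\,2^{25n}(4eT)^n(1-\xi)^{(T-1)n},
\]
which is $o(1)$ for large $T$.
\end{proof}

\section{Hamiltonicity game with arbitrary minimum degree}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_0$ be given by Theorem~\ref{thm:expander}, and put $K=5(C_0+1)$ and $\eps'=\eps/(2+2\eps)$. Choose $\gamma\in(0,1/2)$ with
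\begin{equation}\label{eq:gamma}
(1-\gamma)^3-4\gamma\ln(1/\gamma)\ge1-\eps'.
\end{equation}
Choose $h$ so large that $\zeta=\gamma^{-K}e^{-\gamma(1-\gamma)h}$ satisfies $\zeta^\gamma\le\gamma/2$. Set
\[
C_1=2\gamma^{-K-h-2},\qquad a=\frac{2K}{\gamma},\qquad\rho=\frac1{3a^2(C_0+1)},
\]
and let $C$ be large in terms of all these constants. Write
\[
D=np,\qquad\theta=1-\frac{(1-\gamma)^2}b,\qquad x=1-\frac{(1-\gamma)^3}b.
\]
Then $D\ge Cb$, and Bernoulli's inequality gives $\gamma\le\theta^b\le\theta\le\theta^{1-\gamma}\le x$.

Let $R\sim\gnp$ and $H=G_d\cup R$. We first show that a.a.s.\ the following hold:
\begin{enumerate}
\item[(R1)] $C_1\gamma^{-2\gamma D/b}\sum_vx^{d_R(v)}\le\gamma d/(4K)$;
\item[(R2)] $C_1\gamma^{-\gamma d/b}\sum_vx^{d_H(v)}\le1/4$;
\item[(R3)] $\sum_Y\binom{e_R(Y)}{2|Y|}(a/D)^{2|Y|}\le1/8$, where $Y$ ranges over all sets with $1\le|Y|\le n/(3a^2)$;
\item[(R4)] $e_R(X,Y)\ge(2K+3)nb$ for all disjoint $X,Y$ of size at least $\rho n$.
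\end{enumerate}

For (R1), let $Z=\sum_vx^{d_R(v)}$ and $w=\gamma^{-2\gamma D/b}\ge1$. The assumption on $p$ gives $n/d\le e^{(1-2\eps')D/b}$. By Lemma~\ref{lem:weights} and~\eqref{eq:gamma},
\[
w\,\Exp Z\le w^2\,\Exp Z\le en\,e^{-(1-\eps')D/b}\le ed\,e^{-\eps'D/b}.
\]
For large $C$ this is at most $\gamma d/(8KC_1)$. Since $e^{-D/b}\le d/n$, the same lemma yields
\[
\frac{\Var(wZ)}{d^2}\le\frac{e}{d}\Big(\frac dn\Big)^{\eps'}+\frac{e^2}{\gamma^2n}\cdot\frac Db\,e^{-2\eps'D/b}=o(1),
\]
and Chebyshev's inequality gives (R1).

For (R2), let $\Delta=d+(n-d)p$, so that $\Delta\ge\max\{d,(1+\eps)b\ln n\}$. Every vertex satisfies $\Exp x^{d_H(v)}\le e^{-(1-x)(\Delta-1)}$. Hence the left side of (R2) has expectation at most $C_1en\,e^{-(1-\eps')\Delta/b}\le C_1en^{-\eps/2}$. The left side of (R3) has expectation $o(1)$ by~\eqref{eq:crowded}. So both properties follow from Markov's inequality. Finally, in (R4) we have $\Exp e_R(X,Y)\ge\rho^2Cnb$, and Chernoff's inequality with a union bound over at most $4^n$ pairs applies.

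From now on fix $R$ with these properties, and fix a strategy of Breaker.

\medskip
\noindent{\bf Strategy description:}
{\bf Stage I} lasts $Kn$ rounds. In each of them Maker \emph{serves} one vertex, and a vertex is \emph{finished} once it has been served $K$ times. A vertex is \emph{hot} in a round if, at the start of that round, it is unfinished and meets at least $hb$ edges of Breaker.

For each of the $b$ edges just claimed by Breaker, Maker declares one end to be \emph{favoured}, choosing a hot end if there is one. She picks one of these edges uniformly at random. She calls its favoured end with probability $1-\gamma$, and its other end with probability $\gamma$. If the called vertex is unfinished, she serves it. Otherwise she serves any unfinished vertex.

To serve $v$, she considers the edges of $R$ at $v$ that are neither Breaker's nor already arcs from $v$.
\begin{itemize}
\item If there are at least $\gamma D$ of them, she selects one uniformly at random. It becomes a \emph{random arc} from $v$.
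\item Otherwise she selects an edge $vu$ of $H$ that is not Breaker's and such that $u$ is not yet the head of an emergency arc. It becomes an \emph{emergency arc} from $v$. If there is no such edge, the service produces no arc.
\end{itemize}
She claims the selected edge unless she already owns it.

In {\bf Stage II} she claims an edge between every two disjoint sets of size at least $\rho n$.

\medskip
\noindent{\bf Strategy discussion:}
At most $2Knb$ edges are claimed in Stage~I. By (R4) the board is not exhausted, and at least $3nb$ free edges remain between any two sets considered in Stage~II. As $4^n2^{1-3n}<1$, Theorem~\ref{thm:beck} shows that Maker can carry out Stage~II. The main point about Stage~I is the following.

\begin{claim}\label{cl:star}
Fix a vertex $v$, a set $E$ of $m$ edges at $v$, and $y\ge0$. The probability that Breaker owns all but at most $y$ edges of $E$ at some moment when $v$ is unfinished is at most $C_1\gamma^{-y/b}x^m$.
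\end{claim}

\begin{proof}
Let $U$ be the set of vertices that are hot in some round. First let every edge of Breaker give a mark to both of its ends. Then Lemma~\ref{lem:marks} applies with $\kappa=\gamma$, and every vertex of $U$ is $hb$-neglected. Thus $\Prob(S\subseteq U)\le\zeta^{|S|}$ for every set $S$. The probability that more than $\gamma m$ edges of $E$ have their other end in $U$ is therefore at most $2^m\zeta^{\gamma m}\le\gamma^m$.

Next let every edge of Breaker give a mark to its favoured end only. Now Lemma~\ref{lem:marks} applies with $\kappa=1-\gamma$ and $\vartheta=\theta$. Suppose that the event of the claim occurs in some round, and that at most $\gamma m$ edges of $E$ lead to $U$. At the end of the previous round Breaker owned at least $m-y-b$ edges of $E$. Fewer than $(h+1)b$ of them were claimed while $v$ was not hot. Each of the others gave a mark to $v$, unless it leads to $U$. So $v$ is $y'$-neglected for $y'=(1-\gamma)m-y-(h+2)b$, or else $y'\le0$. In either case the probability in question is at most
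\[
\gamma^m+\gamma^{-K}\theta^{y'}\le x^m+\gamma^{-K-h-2-y/b}x^m\le C_1\gamma^{-y/b}x^m.\qedhere
\]
\end{proof}

If the second rule is ever used for $v$, then at that moment Breaker owns all but at most $\gamma D+K\le2\gamma D$ edges of $R$ at $v$. By Claim~\ref{cl:star}, (R1) and Markov's inequality, with probability at least $3/4$ this happens for at most $\gamma d/K$ vertices. In that case there are at most $\gamma d$ emergency arcs. By Claim~\ref{cl:star} and (R2), with probability at least $3/4$ every vertex keeps more than $\gamma d$ edges of $H$ that are not Breaker's for as long as it is unfinished. If both events hold, then every service produces an arc.

A given edge can become a random arc in one of the $2K$ services of its ends, each time with conditional probability at most $1/(\gamma D)$. So any $j$ given edges all become random arcs with probability at most $(a/D)^j$. By (R3), with probability at least $7/8$ the graph of random arcs has no crowded set of size at most $n/(3a^2)$.

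With positive probability all three events hold. We show that Maker's final graph $M$ is then Hamiltonian. Suppose that $|X|\le\rho n$ and $|N_M(X)|<C_0|X|$. Choose $Y\supseteq X\cup N_M(X)$ of size $(C_0+1)|X|\le n/(3a^2)$. The $K|X|=5|Y|$ arcs from $X$ all lie inside $Y$. Emergency arcs have distinct heads, so at least $4|Y|$ of these arcs are random. Each edge is a random arc at most twice. Hence $Y$ is crowded in the graph of random arcs, a contradiction.

If $\rho n<|X|<n/(2C_0)$, then Stage~II gives $|N_M(X)|\ge n-|X|-\rho n\ge n/2\ge C_0|X|$. Stage~II also ensures the second condition of Theorem~\ref{thm:expander}, so $M$ is Hamiltonian.
\end{proof}

\section{Hamiltonicity game close to Dirac's bound}\label{sec:dirac}

Throughout this section we fix constants
\[
\eta\ll\sigma\ll\mu\ll\rho\ll\gamma\ll\beta\ll\eps,\qquad\xi=\sigma^2/32.
\]
Let $d=(n-t)/2$ with $1\le t\le\eta n$, and let $G\subseteq G_d$ be edge-minimal subject to $\delta(G)\ge d$. It suffices to prove Theorem~\ref{thm:dirac} for $G$.

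\subsection{The structure of the deterministic graph}
We use a variant of the usual trichotomy for Dirac graphs (see~\cite{KLS}).

\begin{lemma}\label{lem:cases}
One of the following holds.
\begin{enumerate}
\item[(1)] $e_G(X,Y)\ge\mu n^2$ for all $X,Y\subseteq V$ of size at least $(1/2-\mu)n$.
\item[(2)] There is a partition $V=A\cup B\cup S$ such that all but $\rho^3n^2$ of the pairs inside $A$ or inside $B$ are edges, and $G[A]$ and $G[B]$ have minimum degree at least $(1/2-2\beta)n$.
\item[(3)] There is a partition $V=A\cup B\cup S$ with $|A|\le|B|$ such that all but $\rho^3n^2$ of the pairs between $A$ and $B$ are edges, $G[A,B]$ has minimum degree at least $(1/2-2\beta)n$, $G[B]$ has maximum degree at most $2\beta n$, and every vertex of $S$ has at least $\beta n/2$ neighbours in each of $A$ and $B$.
\end{enumerate}
In \textup{(2)} and \textup{(3)} we have $|S|\le\rho^3n$, and $|A|$ and $|B|$ differ from $n/2$ by at most $\rho^3n$.
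\end{lemma}

\begin{proof}
Let $X,Y$ violate (1). Put $\nu=\sqrt\mu$, $V_1=X$ and $V_2=V\setminus X$. All implicit constants in this proof are absolute.

Suppose that $|X\cap Y|<\nu n$. Then $|V_1|=n/2+O(\nu n)$ and $|V_2\setminus Y|=O(\nu n)$, so $e_G(V_1,V_2)=O(\nu n^2)$. By the degree condition, only $O(\nu n^2)$ pairs inside $V_1$ or $V_2$ are non-edges. Move to $S$ the $O(\nu n/\beta)$ vertices that have more than $\beta n$ neighbours in the other part. This gives (2).

Suppose now that $|X\cap Y|\ge\nu n$. Some vertex of $X\cap Y$ has at most $2\nu n$ neighbours in $X\cup Y$, so $|X\cup Y|\le(1/2+3\nu)n$. Hence $|V_1|=n/2+O(\nu n)$, $|X\setminus Y|=O(\nu n)$ and $e_G(V_1)=O(\nu n^2)$. By the degree condition, only $O(\nu n^2)$ pairs between $V_1$ and $V_2$ are non-edges. By minimality, every edge has an end of degree exactly $d$. A vertex of $V_2$ with degree $d$ and with $m$ non-neighbours in $V_1$ has at most $m+\mu n$ neighbours in $V_2$. So $e_G(V_2)=O(\nu n^2)$ as well. The sets $A=\{v:d_G(v,V_1)\le\beta n\}$ and $B=\{v:d_G(v,V_2)\le\beta n\}$ are disjoint, and they differ from $V_1$ and $V_2$ in $O(\nu n/\beta)$ vertices. After possibly exchanging their names we obtain (3).
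\end{proof}

\subsection{Closing a path with three rotations}
An ordering $(x_1,\dots,x_r)$ of a set $U\subseteq V$ has \emph{rank $0$} if $x_1x_r\in E(G)$. It has \emph{rank at most $j+1$} if it has rank at most $j$, or if at least $\sigma n$ of its rotations along edges of $G$ have rank at most $j$. Note that rotations keep the last vertex, and that distinct rotations have distinct first vertices.

\begin{lemma}\label{lem:rank}
Suppose that \textup{(1)} holds. Let $Q=(x_1,\dots,x_r)$ be an ordering of $U$ such that $x_1$ and $x_r$ each have at most $\sigma n$ neighbours in $G$ outside $U$. Then $Q$ has rank at most $3$.
\end{lemma}

\begin{proof}
Suppose not. For an ordering $Q'$ of $U$ ending in $x_r$, let $I(Q')$ be the set of first vertices of its rotations along edges of $G$. Let $N$ be the set of neighbours of $x_r$ in $U$. If $Q'$ has rank greater than $1$, then
\begin{equation}\label{eq:rank}
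|I(Q')\cap N|<\sigma n.
\end{equation}
The sets $I=I(Q)$ and $N$ have size at least $(1/2-2\sigma)n$. By~\eqref{eq:rank}, we get $|U|\ge|I\cup N|\ge(1-5\sigma)n$ and $|I|\le(1/2+3\sigma)n$. So every $Q'$ of rank greater than $1$ satisfies $|I(Q')|\ge(1/2-6\sigma)n$ and $|I(Q')\setminus I|\le6\sigma n$. It follows that
\begin{equation}\label{eq:stable}
|I\setminus I(Q')|\le15\sigma n.
\end{equation}

For $x_i\in I$ let $Q_i$ be the rotation of $Q$ that starts with $x_i$. Let $I'$ consist of those $x_i\in I$ for which $Q_i$ has rank greater than $2$. Then $|I'|\ge(1/2-3\sigma)n$. If $k>i$ and $x_k\in I(Q_i)$, the corresponding rotation of $Q_i$ is
\[
Q_{i,k}=(x_k,\dots,x_{i+1},x_1,\dots,x_i,x_{k+1},\dots,x_r).
\]

Cut $Q$ into at most $2/\sqrt\sigma$ intervals of at most $\sqrt\sigma n$ vertices each. In every interval that meets $I'$, let $x_i$ be the first vertex of $I'$. Keep those later vertices $x_k\in I'$ of the interval for which $x_k\in I(Q_i)$ and $Q_{i,k}$ has rank greater than $1$. By~\eqref{eq:stable} and the rank of $Q_i$, we lose at most $16\sigma n+1$ vertices of $I'$ per interval. So the set $X$ of kept vertices has size at least $(1/2-\mu)n$.

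Let $Y=\{x_{j+1}:x_j\in N\}$. In $Q_{i,k}$ the vertex $x_j$ directly precedes $x_{j+1}$ whenever $j\notin[i,k]$. By~\eqref{eq:rank} applied to $Q_{i,k}$, each $x_k\in X$ therefore has at most $\sigma n+\sqrt\sigma n$ neighbours in $Y$. Hence $e_G(X,Y)<\mu n^2$, which contradicts (1).
\end{proof}

\subsection{Maker's strategy}

\begin{proof}[Proof of Theorem~\ref{thm:dirac}]
We distinguish the three cases of Lemma~\ref{lem:cases}. The partition is fixed before $R\sim\gnp$ is revealed. We condition on the conclusion of Lemma~\ref{lem:excess}. We also condition on $e_R(A,B)\ge(1-\gamma)n^2p/4$ in Case~(2), and on $e_R(B)\ge(1-\gamma)n^2p/8$ in Case~(3). All of these hold a.a.s.

Maker will need a matching of size $f$ in a graph $L$, defined as follows. In Case~(1) put $A=V$, $B=S=\varnothing$ and $f=0$. In Case~(2) put $f=2$ and $L=R[A,B]$. In Case~(3) put
\begin{gather*}
k=2|B|-n,\qquad S_0=\{v\in S:d_G(v,B)<(1/2-\eps/5)n\},\\
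\ell=\lfloor\gamma|S_0|\rfloor,\qquad f=\max\{k+2\ell,1\},
\end{gather*}
and let $L=R[B]$ if $f\le(1+\eps/2)t$, and $L=G[B]$ otherwise. In all cases $f\le4\rho^3n$.

Whenever $L$ is taken from $R$, the assumption on $p$ gives
\begin{equation}\label{eq:LR}
f\le2t,\qquad e(L)\ge(1+\eps/4)f(b+1),\qquad e(L)\ge n^2p/10.
\end{equation}
Suppose instead that $L=G[B]$. Then $f=k+2\ell$ and $f-t\ge\eps f/3$. Every vertex of $S_0$ has at least $\eps n/6$ non-neighbours in $B$, and $d-n+|B|=(k-t)/2$. Summing the degrees in $B$ gives
\[
2e(L)\ge|B|d-|B|(n-|B|)+|S_0|\eps n/6\ge|B|(k-t+2\ell)/2,
\]
and hence
\begin{equation}\label{eq:LG}
e(L)\ge\eps fn/30.
\end{equation}

\medskip
\noindent{\bf Strategy description:}
In {\bf Stage I} Maker builds a matching $F\subseteq L$ of size $f$. She also serves every vertex $12$ times \emph{towards $A$} and $12$ times \emph{towards $B$}, after which the vertex is finished. This takes $24n+f\le25n$ rounds.

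A vertex is now \emph{hot} in a round if it meets at least $\gamma n$ edges of Breaker at the start of that round. Maker picks one of Breaker's last $b$ edges uniformly at random. If exactly one of its ends is hot, she calls that end. Then she follows the first rule that applies.
\begin{itemize}
\item If an unfinished vertex was called, she serves it.
\item If $|F|<f$, she claims a free edge of $L$ that is disjoint from all her edges, and adds it to $F$.
\item Otherwise she serves any unfinished vertex.
\end{itemize}
To serve $v$ towards $W\in\{A,B\}$, she considers the edges of $G$ from $v$ to $W\setminus V(F)$ that are neither Breaker's nor already arcs from $v$. If there are at least $\gamma n$ of them, she makes a uniformly random one an arc from $v$, and claims it if it is free. Otherwise the service produces no arc.

In {\bf Stage II} she plays the four random batches of Lemma~\ref{lem:batches}.

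\medskip
\noindent{\bf Strategy discussion:}
Fix a strategy of Breaker. We show that Maker wins with probability $1-o(1)$.

\smallskip
\emph{The matching can be built.}
Suppose that the second rule applies in round $r$. At most $2rb/(\gamma n)$ vertices have been hot so far, so the first rule has been used at most $48rb/(\gamma n)=o(r)$ times. Thus $r\le(1+o(1))f$. Breaker owns at most $(1+o(1))fb$ edges, and Maker's edges cover a set $Q$ that consists of $V(F)$ and $o(f)$ further vertices. In particular $|Q|\le3f$.

If $L=G[B]$, at most $6\beta fn+2fb$ edges of $L$ meet $Q$ or are Breaker's. This is less than $e(L)$ by~\eqref{eq:LG}. If $L$ is taken from $R$, at most $(1+o(1))f+\sum_{v\in Q}(d_R(v)-1)_+$ edges of $L$ meet $Q$. By Lemma~\ref{lem:excess} and~\eqref{eq:LR}, the number of unavailable edges is then at most
\[
(1+o(1))f(b+1)+3\sqrt\eta\,n^2p<e(L).
\]
So Maker can always follow the second rule. The rules also ensure that no head of an arc lies in the final set $V(F)$.

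\smallskip
\emph{Every vertex receives arcs.}
Say that $v$ is \emph{attached} to $W\in\{A,B\}$ if all $12$ of its services towards $W$ produce arcs. As $2f+12\le2\gamma n$, this holds if, at the last service of $v$, at least $3\gamma n$ edges of $G$ from $v$ to $W$ are not Breaker's. Let $z(v)$ be Breaker's degree at $v$ at that moment.

Let an edge of Breaker give a mark to $v$ if $v$ is its only hot end. Only $o(n)$ vertices become hot in Stage~I. So if $z(v)\ge y\ge3\gamma n$, then $v$ had at least $y-2\gamma n$ marks before the round of its last service. Lemma~\ref{lem:marks} with $\kappa=1$ and $K=24$ gives
\[
\Prob(z(v)\ge y)\le\gamma^{-24}\exp\big(-(1-\gamma)(y-2\gamma n)/b\big).
\]
By the bound on $b$, this is $o(1/n)$ for $y=(1/2-\eps/4)n$, and it is $o(1)$ for $y=3\gamma n$. So a.a.s.\ every vertex has $z(v)<(1/2-\eps/4)n$. By Markov's inequality, a.a.s.\ at most a $\gamma$-fraction of $S$, and at most a $\gamma$-fraction of $S_0$, has $z(v)\ge3\gamma n$. This implies the following.
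\begin{enumerate}
\item[(P1)] Every vertex is attached to $A$ or to $B$. If $d_G(v,W)\ge(1/2-\eps/5)n$ for some $W\in\{A,B\}$, then $v$ is attached to $W$.
\item[(P2)] In Case~(3), at least half of $S$ is attached to $A$, and at most $\ell$ vertices of $S$ are not attached to $B$.
\end{enumerate}
Any $j$ given edges all become arcs with probability at most $(48/(\gamma n))^j$. By~\eqref{eq:crowded} we may therefore also assume:
\begin{enumerate}
\item[(P3)] The graph of arcs has no crowded set of size at most $3\rho n$.
\end{enumerate}

\smallskip
\emph{The graph $M_0$.}
We define a graph $M_0$, a protected matching $F'\subseteq M_0$, and a set of \emph{allowed} pairs.

In Case~(1), let $M_0$ consist of all arcs, let $F'=\varnothing$, and allow all pairs.

In Case~(2), add each vertex of $S$ to a part to which it is attached. This gives a partition $V=A'\cup B'$. Write $F=\{u_1w_1,u_2w_2\}$ with $u_1,u_2\in A$, and let $F'=\{u_1u_2,w_1w_2\}$ consist of two auxiliary edges. Let $M_0$ consist of $F'$, the arcs from $A'$ to $A$, and the arcs from $B'$ to $B$. Allow the pairs inside $A'$ and inside $B'$.

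In Case~(3), let $s_0\le\ell$ be the number of vertices of $S$ that are not attached to $B$, and put $s=\max\{s_0,\lceil-k/2\rceil\}$. Since $|A|\le|B|$, we have $-k\le|S|$. By (P1) and (P2) we can choose $s$ vertices of $S$ that are attached to $A$ and include those $s_0$ vertices. Add them to $B$ to form $B'$, and let $A'=V\setminus B'$. Then $|B'|-|A'|=k+2s\in[0,f]$. Let $F'$ consist of $k+2s$ edges of $F$. Let $M_0$ consist of $F'$, the arcs from $A'$ to $B$, and the arcs from $B'$ to $A$. Allow the pairs between $A'$ and $B'$.

In every case $M_0$ contains $12$ arcs from each vertex, and their heads avoid $V(F')$. It follows that
\begin{equation}\label{eq:exp}
|N_{M_0}(X)\setminus V(F')|\ge2|X|\qquad\text{whenever }|X|\le\rho n.
\end{equation}
Indeed, otherwise the $12|X|$ arcs from $X$ would lie in a set of size $3|X|$, which would be crowded.

\smallskip
\emph{The outcome of Stage II.}
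For a path $P$, write $J_j=M_0\cup P\cup\Gamma_1\cup\dots\cup\Gamma_j$ for $0\le j\le3$, and define $P$-paths with respect to $F'$. We apply Lemma~\ref{lem:batches} to the following families.
\begin{itemize}
\item In all cases, $\E_1(P)$ contains the set of edges of $G$ between $X$ and $Y$, for all disjoint $X,Y\subseteq V$.
\item In Case~(1), for $j\in[3]$, $v\in V$ and $Z\subseteq V$, the family $\E_j(P)$ contains a set $E_j(v,Z)$. It consists of those $e\in E(G)$ for which $J_{j-1}+e$ has a $P$-path of rank at most $3-j$ from a vertex outside $Z$ to $v$. Moreover, $\E_4(P)$ contains the set of edges of $G$ that join the ends of a $P$-path in $J_3$.
\item In Cases~(2) and~(3), $\E_1(P)$ contains the set of edges of $G$ that join the ends of a $P$-path in $J_0$.
\end{itemize}
Assume that the conclusion of the lemma holds. Let $M$ consist of $M_0$ and all accepted edges that are allowed. Maker owns all edges of $M$, except possibly the two auxiliary edges in Case~(2).

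\smallskip
\emph{A Hamilton cycle in Case \textup{(1)}.}
Suppose that $M$ has a component $X$ with $|X|\le n/2$. Then $|X|>\rho n$ by~\eqref{eq:exp}. We have $e_G(X,V\setminus X)\ge\xi n^2$, by (1) if $|X|\ge(1/2-\mu)n$ and by the degree condition otherwise. So an edge of $\Gamma_1$ leaves $X$, a contradiction. Thus $M$ is connected.

Let $P$ be a longest path in $M$, and let $U=V(P)$. No edge of $M$ joins an end of a $P$-path in $M$ to $V\setminus U$, so fewer than $\xi n^2$ edges of $G$ do. Hence at most $\sigma n$ of these ends have more than $\sigma n$ neighbours in $G$ outside $U$.

Let $X_j(v)$ be the set of first vertices of those $P$-paths in $J_j$ that end in $v$ and have rank at most $3-j$. By Lemmas~\ref{lem:posa} and~\ref{lem:rank}, at least $\sigma n$ vertices $v$ satisfy $|X_0(v)|\ge\sigma n$. For each such $v$ we show by induction that $|X_j(v)|\ge2^{-j}\sigma n$ for $j\le3$.

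Suppose that $Z=X_j(v)$ is smaller. Then there are at least $\sigma n/8$ vertices $u\in X_{j-1}(v)\setminus Z$. The path witnessing $u\in X_{j-1}(v)$ has rank exactly $4-j$, since $u\notin Z$. So at least $\sigma n-|Z|\ge\sigma n/2$ of its rotations have rank at most $3-j$ and start outside $Z$. This gives $|E_j(v,Z)|\ge\sigma^2n^2/32=\xi n^2$. Then $\Gamma_j$ meets $E_j(v,Z)$, which contradicts $X_j(v)=Z$.

Taking $j=3$, we see that at least $\sigma^2n^2/16$ edges of $G$ join the ends of a $P$-path in $J_3$. One of them lies in $\Gamma_4$, so $M$ has a cycle with vertex set $U$. As $M$ is connected and $P$ is a longest path, $U=V$.

\smallskip
\emph{A Hamilton cycle in Cases \textup{(2)} and \textup{(3)}.}
At most $2\rho^3n^2$ allowed pairs are non-edges of $G$. Therefore
\begin{equation}\label{eq:allowed}
\text{any $\rho^2n^2/2$ allowed pairs include at least $\xi n^2$ edges of $G$.}
\end{equation}
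Let $W\in\{A',B'\}$ in Case~(2), and let $W=V$ in Case~(3). It suffices to find a Hamilton cycle of $M[W]$ through all edges of $F'$ in $W$. In Case~(2), replacing $F'$ by $F$ then merges the two cycles.

By~\eqref{eq:exp}, every component of $M[W\setminus V(F')]$ has more than $\rho n$ vertices. In Case~(3) it has more than $\rho n$ vertices on each side. Indeed, if its smaller side had $m\le\rho n$ vertices, then any $\max\{m,1\}$ vertices of its larger side would violate~\eqref{eq:exp}. By~\eqref{eq:allowed}, an edge of $\Gamma_1$ would join any two components. So $M[W\setminus V(F')]$ is connected.

In Case~(3) we combine rotations with a perfect matching, an idea that goes back to Frieze~\cite{Fri}. Obtain $B''$ from $B'$ by deleting one end of each edge of $F'$, so that $|B''|=|A'|$. Then $M[A',B'']$ has a perfect matching $N$. Otherwise Hall's theorem gives non-empty sets $X\subseteq A'$ and $Y\subseteq B''$ with $|X|+|Y|=|A'|+1$ and no edge of $M$ between them. By~\eqref{eq:exp} both have more than $\rho n$ vertices, and then~\eqref{eq:allowed} yields an edge of $\Gamma_1$ between them.

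We now partition $W$ into paths of $M$, called \emph{blocks}. In Case~(2) the blocks are the auxiliary edge $Q_0$ in $W$ and the remaining single vertices. In Case~(3) they are the components of $N\cup F'$, and $Q_0$ is any one of them. In both cases every vertex of $W\setminus V(F')$ is an end of its block, and every block other than $Q_0$ contains such a vertex.

Call a path in $M[W]$ \emph{admissible} if its vertex set is a union of blocks including $Q_0$, and it uses every edge of $F'$ inside its vertex set. Let $P$ be a longest admissible path. Every $P$-path in $M$ is admissible. None of its ends has a neighbour $y\notin V(P)\cup V(F')$, since otherwise we could append the block of $y$. By Lemma~\ref{lem:posa}, at least $\rho^2n^2/2$ pairs are the ends of a $P$-path in $J_0$.

All these pairs are allowed. This is clear in Case~(2). In Case~(3), contracting the edges of $F'$ turns a $P$-path into a path that alternates between the two sides and has equally many vertices on each. So its ends lie on different sides. By~\eqref{eq:allowed}, one of the pairs lies in $\Gamma_1$. We obtain a cycle in $M$ with vertex set $V(P)$ that contains $F'\cap P$.

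Suppose that $V(P)\ne W$. Both $W\setminus V(P)$ and $V(P)$ contain vertices outside $V(F')$, the latter because $|V(P)|>\rho n>2f$. By connectivity, $M$ has an edge $xy$ that avoids $V(F')$, with $x\in V(P)$ and $y\in W\setminus V(P)$. Opening the cycle at $x$ and appending the block of $y$ gives a longer admissible path. Hence $V(P)=W$, as required.
\end{proof}

\section{Breaker's strategies}\label{sec:breaker}

The next lemma is a weighted version of the box game argument of Chv\'atal and Erd\H{o}s~\cite{CE}; see also~\cite{FGKN}.

\begin{lemma}\label{lem:isolate}
Let $H$ be a graph on at most $n$ vertices, let $\theta=1-1/b$, and suppose that $Z=\sum_v\theta^{d_H(v)}>0$. Put $\lambda=\ln(2n/Z)+2$. In the $(1:b)$ game on any supergraph of $H$, Breaker can ensure that at least $Z/(32\lambda^2)-2$ vertices of $H$ meet no edge of $H$ claimed by Maker.
\end{lemma}

\begin{proof}
If $b=1$, then $Z$ counts the isolated vertices of $H$. So let $b\ge2$. The vertices of degree more than $b\ln(2n/Z)$ contribute at most $Z/2$ to $Z$. Group the other vertices by the value of $\lceil d_H(v)/b\rceil$, which gives at most $\lambda$ classes. As $\theta^b\ge1/4$, there are a class $U$ and an integer $m\le\lambda b$ such that all degrees in $U$ are at most $m$ and $|U|\theta^m\ge Z/(8\lambda)$.

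Keep each vertex of $U$ independently with probability $1/(2\lambda)$. Taking expectations shows that some $U'\subseteq U$ satisfies $|U'|-2e_H(U')/b\ge|U|/(4\lambda)$. Breaker spends his first $\lceil e_H(U')/b\rceil$ rounds claiming the free edges of $H[U']$. Afterwards he has a list of $N\ge|U|/(4\lambda)-2$ vertices that Maker has not touched in $H$ and that span no free edge of $H$.

From now on he deletes exactly one vertex from the list after each move of Maker. This is the vertex she has touched in $H$, if there is one. He makes $m$ sweeps through the list, without regard to where his turns end. In a sweep he spends one claim on each vertex still listed, taking a free edge of $H$ at that vertex if one exists.

After $i$ such claims the list has $N-\lfloor i/b\rfloor$ vertices, unless it has run out. This number lies between $y-1$ and $y$, where $y=N+1-i/b$. A sweep uses at most $y$ claims, so it replaces $y$ by a number that is at least $\theta y$. Hence at least
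\[
(N+1)\theta^m-1\ge\frac{Z}{32\lambda^2}-2
\]
vertices survive all $m$ sweeps. Breaker owns all their edges in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:breaker}]
Let $B$ be the class of $K_{d,n-d}$ of size $n-d$, and let $R\sim\gnp$. A Hamilton cycle induces at most $d$ paths on $B$. In particular, it has at least $n-2d$ edges inside $B$, and at most $d$ vertices of $B$ meet none of them.

Let $\theta=1-1/b$ and $Z=\sum_{v\in B}\theta^{d_R(v,B)}$. In (i) and (ii) we have $(n-d)p/b\le(1-\eps)\ln n$. By Lemma~\ref{lem:weights}, $\Exp Z=(1+o(1))(n-d)e^{-(n-d)p/b}\to\infty$ and $\Var Z=o((\Exp Z)^2)$. So a.a.s.
\[
Z\ge\frac n5\,e^{-(n-d)p/b}.
\]

In (ii), put $\Lambda=\ln(n/d)$. Then $Z\ge de^{\eps\Lambda}/5$. By Lemma~\ref{lem:isolate} for $H=R[B]$, Breaker can keep at least
\[
\frac{de^{\eps\Lambda}}{160(\Lambda+5)^2}-2
\]
vertices of $B$ away from Maker's edges inside $B$. This exceeds $d+2$ if $\alpha_0$ is small enough.

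In (i), if $d\le\ln^2n$, then (ii) applies with $\eps/2$. Otherwise $b\ge\ln n$, and so $\theta^d=\Omega(e^{-d/b})$. For $H=K_{d,n-d}\cup R$ we get $\sum_v\theta^{d_H(v)}\ge\theta^dZ=\Omega(n^\eps)$. By Lemma~\ref{lem:isolate}, Breaker isolates $\omega(1)$ vertices.

In (iii), a.a.s.\ $e_R(B)<(n-2d)(b+1)$. Breaker claims edges inside $B$ for as long as possible, and Maker obtains fewer than $n-2d$ of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Let $t=n-2d$, and note that $t/n\le\ln(n/2d)\le t/(2d)$. By passing to subsequences we may treat the cases below separately.

For (a), use all three theorems with $\eps=1/2$. If $t>\eta n$, then $\frac32\ln(n/d)+C=O(\ln(n/2d))$, and Maker wins by Theorem~\ref{thm:main}. Otherwise she wins by Theorem~\ref{thm:dirac}, because $b_1\le n/\ln n$ and $b_2\le n^2p/t$. Breaker uses Theorem~\ref{thm:breaker}(i) if $b^*=b_1$. If $b^*=b_2$, he uses (ii) when $d\le\alpha_0n$, and (iii) otherwise.

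For (b), the assumption gives $b^*=o(np)$. So Maker's side follows from Theorem~\ref{thm:main} with $\eps/2$. Breaker uses (i) if $b^*=b_1$. Otherwise $\ln(n/2d)>p\ln n$, so $d=o(n)$ under either assumption, and he uses (ii).

For (c), we have $b_1=(1+o(1))(1+p)n/(2\ln n)$ and $b_2=(1+o(1))n^2p/t$. Maker uses Theorem~\ref{thm:dirac} if $p\le\eps/2$, and Theorem~\ref{thm:main} otherwise. Breaker uses (i) or (iii).
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\subsection{The constant for fixed $\alpha$}
For $d=\alpha n$ with fixed $\alpha\in(0,1/2)$ and $b\le(1-\eps)\alpha n/\ln n$, our upper and lower bounds on the critical probability differ by a factor that is bounded in terms of $\eps$ alone. This factor tends to $1$ as $\alpha\to0$ and as $\alpha\to1/2$. Finding the exact constant in between remains open. The critical probability is asymptotically proportional to $b$ at one end and to $b+1$ at the other, so for bounded $b$ it cannot be of the form $f(\alpha)g(b)/n$. We also do not know whether $K_{d,n-d}$ is asymptotically the worst graph for Maker for every $\alpha$.

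\subsection{The first player}
We let Breaker start, so Theorems~\ref{thm:main} and~\ref{thm:dirac} also hold when Maker starts. So do parts (i) and (ii) of Theorem~\ref{thm:breaker}, because one additional edge covers only two vertices. In part (iii), $n-2d$ must then be replaced by $n-2d-1$. This affects the asymptotics only when $n-2d$ is bounded.

\end{document}
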